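\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Zero intersection of trees and currents]{A short proof of the zero intersection criterion for trees and currents on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{propdfn}[thm]{Proposition-Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Let $F$ be a finitely generated nonabelian free group. Kapovich and Lustig proved that a geodesic current on $F$ has zero intersection number with a very small $F$-tree $T$ exactly when it is supported on the dual lamination $L^2(T)$. We give a short proof that treats all such trees at once. The only property of very small actions that it uses is bounded back-tracking. The main step combines recurrence with an elementary inequality about the midpoint of a segment in a tree.
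\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

On a closed hyperbolic surface, Bonahon's intersection number~\cite{Bo} of two geodesic currents vanishes precisely when their supports do not cross. For a free group $F$ the corresponding pairing is the \emph{intersection form} $\langle T,\mu\rangle$ of Kapovich and Lustig~\cite{KL09}. Here $T$ is an $\R$-tree with a very small minimal action of $F$, as in the compactification of Outer space, and $\mu$ is a geodesic current on $F$. The pairing extends translation length in $T$ continuously from conjugacy classes to currents.

Each of the two arguments determines an algebraic lamination. The current has a support $\supp(\mu)$. The tree has the \emph{dual lamination} $L^2(T)$ of Coulbois, Hilion and Lustig~\cite{CHL2}, formed by the limits of axes, in a Cayley tree, of elements whose translation lengths in $T$ tend to zero. The purpose of this paper is to give a short proof of the following result.

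\begin{thm}[Kapovich--Lustig {\cite[Theorem 1.1]{KL10}}]\label{thm:main}
Suppose that a finitely generated nonabelian free group $F$ acts by isometries on an $\R$-tree $T$, and that the action is minimal and very small. Then for every $\mu\in Curr(F)$,
\[
\langle T,\mu\rangle=0\quad\iff\quad \supp(\mu)\subseteq L^2(T).
\]
\end{thm}

The difficult direction is ``only if'', which occupies Sections~6--10 of \cite{KL10} and is divided into three cases. Trees with dense orbits are treated by passing to bases with arbitrarily small back-tracking constant, provided by Levitt and Lustig~\cite{LL}, and controlling the cancellation caused by the change of basis. Simplicial trees are treated by means of quasigeodesic normal forms in graphs of groups. A general tree is then decomposed into pieces of these two kinds, which requires a theory of restriction of currents to subgroups.

The proof given here uses none of these tools and has no cases. We fix one basis of $F$ and one point $p\in T$, and write $|v|_T=d(p,vp)$. Both sides of Theorem~\ref{thm:main} turn out to be equivalent to the condition
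\[
|v|_T \text{ is bounded, as $v$ ranges over the words read along leaves of }\supp(\mu). \tag{B}
\]
Three of the four implications come from cutting words into blocks. The remaining one, from (B) to $\supp(\mu)\subseteq L^2(T)$, has to turn \emph{bounded} displacements into \emph{arbitrarily small} translation lengths. For this we use the inequality
\[
|u|_T+\|us\|_T\le \max\{|s|_T,\ |us|_T,\ |su|_T,\ |usu|_T\}, \tag{$\ast$}
\]
valid for all $u,s\in F$ and every isometric action on an $\R$-tree. Given a word $v$ of the support, choose a word $u$ of the support that contains $v$ and has nearly maximal $|u|_T$. By recurrence, the support contains a word $usu$ in which $s$ also contains $v$. No term on the right of $(\ast)$ can be much larger than $|u|_T$, so the translation length $\|us\|_T$ is small.

Several ingredients have precedents. The block estimates of Sections~\ref{sect:bbt} and~\ref{sect:if} are a reworking of counting arguments in \cite[\S4]{KL09} and \cite[\S\S5--6]{KL10}. Like those arguments, they rest on the bounded back-tracking property of Gaboriau, Jaeger, Levitt and Lustig~\cite{GJLL}. The closest relative of our main step is a result of Coulbois, Hilion and Lustig \cite[\S5]{CHL2}: if $T$ is very small with dense orbits, then the recurrent subwords of a ray with bounded image in $T$ are words of $L^2(T)$. Their proof again uses the bases of \cite{LL}. Guirardel and Horbez \cite{GH} have a version for free products that does not assume dense orbits. These results, with Poincar\'e recurrence, would give another route from (B) to $\supp(\mu)\subseteq L^2(T)$. We do not use them, and our argument for this step needs no hypothesis on the isometric action.

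The use of a midpoint is in the spirit of the Bruhat--Tits centre lemma; compare the work of Coronel, Navas and Ponce~\cite{CNP} on bounded cocycles of isometries. Inequality $(\ast)$ itself may well be folklore. What appears to be new is its application to a nearly extremal word of the support. For recent statements resembling Theorem~\ref{thm:main} in other settings, see Cantrell, Mart\'inez-Granado and Reyes \cite[Proposition 7.11]{CMR} and Minsky and Wang~\cite{MW}.

Sections~\ref{sect:currents} and~\ref{sect:lam} recall the definitions and prove the recurrence statement that we need. In Section~\ref{sect:bbt} we estimate $\langle T,\mu\rangle$ from both sides. The two directions of Theorem~\ref{thm:main} are Theorem~\ref{thm:if} in Section~\ref{sect:if} and Theorem~\ref{thm:onlyif} in Section~\ref{sect:onlyif}. Beyond the basic facts that define the objects in Theorem~\ref{thm:main}, the only result we quote is bounded back-tracking (Proposition~\ref{prop:bbt}).

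\section{Geodesic currents}\label{sect:currents}

\begin{conv}\label{conv}
Throughout, $F$ is a finitely generated nonabelian free group with a fixed basis $A$ and Cayley tree $X$. A \emph{word} is a freely reduced word in $A^{\pm1}$, identified with the element of $F$ it represents, and $|v|_A$ is the length of the word $v$. A product of words is \emph{reduced} if no cancellation occurs in it. A word \emph{contains} $v$ if it has $v$ as a subword.

We also fix an $\R$-tree $(T,d)$ with an isometric action of $F$ and a point $p\in T$. For $g\in F$ put
\[
|g|_T=d(p,gp),\qquad \|g\|_T=\inf_{x\in T}d(x,gx).
\]
Thus $|g^{-1}|_T=|g|_T$, $|gh|_T\le |g|_T+|h|_T$ and $\|g\|_T\le |g|_T$. It is standard~\cite{CM} that $\|g\|_T$ is invariant under conjugation and equals $\lim_{k\to\infty}|g^k|_T/k$. In particular $\|g^n\|_T=n\|g\|_T$ for $n\ge1$.
\end{conv}

Let $\partial^2F$ be the space of ordered pairs of distinct points of $\partial F$. We regard its elements as oriented bi-infinite geodesics in $X$ and call them \emph{lines}. The \emph{cylinder} of a nondegenerate oriented edge-path without back-tracking in $X$ is the set of lines that traverse it in the given direction. Cylinders are compact and open, and they form a basis of the topology of $\partial^2F$. See \cite{Ka} for background on the next two definitions.

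\begin{defn}[Currents and weights]
A \emph{geodesic current} is a positive Radon measure $\mu$ on $\partial^2F$ that is invariant under $F$ and under reversal of lines. The \emph{weight} $\langle v,\mu\rangle$ of a nontrivial word $v$ is the measure of the cylinder of any segment labelled by $v$. The space of currents is denoted $Curr(F)$. Convergence in it means convergence of every weight. We put $\|\mu\|_A=\frac12\sum_{a\in A^{\pm1}}\langle a,\mu\rangle$.
\end{defn}

Extend a segment labelled by $v$ in all possible ways by prescribed numbers of edges on the left and on the right. The cylinders of these extensions partition the cylinder of the segment. Hence, for $0\le j\le n-|v|_A$,
\begin{equation}\label{eq:extend}
\langle v,\mu\rangle=\sum_w\langle w,\mu\rangle,
\end{equation}
where $w$ runs over the words of length $n$ in which $v$ occurs starting at the $(j+1)$st letter. Summing over the words $v$ of length one, with $j=0$, gives
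\begin{equation}\label{eq:mass}
\sum_{|w|_A=n}\langle w,\mu\rangle=2\|\mu\|_A\qquad\text{for all } n\ge1.
\end{equation}

\begin{defn}[Counting currents]\label{defn:counting}
Let $g$ be a cyclically reduced word of length $\ell\ge1$, and write $ggg\ldots=x_1x_2x_3\ldots$ with $x_i\in A^{\pm1}$. The \emph{counting current} $\eta_g$ is the current whose weight on a word $v$ of length $n$ is
\[
\langle v,\eta_g\rangle=\#\{\,0\le j<\ell:\ x_{j+1}\cdots x_{j+n}\in\{v,v^{-1}\}\,\}.
\]
It depends only on the conjugacy class of $g$.
\end{defn}

\begin{propdfn}[Intersection number \cite{Ka,KL09}]\label{pd:int}
Every current can be written as $\mu=\lim_i\lambda_i\eta_{g_i}$, with $\lambda_i\ge0$ and with $g_i$ nontrivial and cyclically reduced. If $T$ is minimal and very small, then
\[
\langle T,\mu\rangle:=\lim_{i\to\infty}\lambda_i\|g_i\|_T
\]
exists and depends only on $T$ and $\mu$.
\end{propdfn}

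The next lemma is a finite form of Poincar\'e recurrence.

\begin{lem}\label{lem:rec}
If $\langle u,\mu\rangle>0$, then there is a word $s$ containing $u$ such that the product $usu$ is reduced and $\langle usu,\mu\rangle>0$.
\end{lem}

\begin{proof}
Let $n=|u|_A$. Cut each word $w$ of length $kn$ into $k$ blocks of length $n$, and let $N(w)$ be the number of blocks equal to $u$. Applying \eqref{eq:extend} at each of the $k$ positions gives
\[
\sum_{|w|_A=kn}N(w)\langle w,\mu\rangle=k\langle u,\mu\rangle.
\]
For large $k$ this exceeds $4\|\mu\|_A$. By \eqref{eq:mass}, some $w$ of positive weight then has $N(w)\ge3$. This $w$ has a subword $usu$ with $s$ containing $u$, and the subword has positive weight by \eqref{eq:extend}.
\end{proof}

\section{Laminations}\label{sect:lam}

\begin{defn}[Dual lamination {\cite[\S4]{CHL2}}]
Let $\mathcal L_A(T)$ be the set of nontrivial words $v$ such that, for every $\epsilon>0$, some cyclically reduced word $w$ with $\|w\|_T\le\epsilon$ contains $v$. The \emph{dual lamination} $L^2(T)$ is the set of lines all of whose nontrivial finite subwords belong to $\mathcal L_A(T)$.
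\end{defn}

\begin{defn}[Support]
The \emph{support} $\supp(\mu)$ of a current $\mu$ is the set of lines that have no neighborhood of measure zero. We write $\supp_A(\mu)$ for the set of nontrivial words of positive weight. By \eqref{eq:extend}, this set is closed under taking nontrivial subwords.
\end{defn}

\begin{lem}\label{lem:lang}
We have $\supp(\mu)\subseteq L^2(T)$ if and only if $\supp_A(\mu)\subseteq\mathcal L_A(T)$.
\end{lem}

\begin{proof}
A cylinder is compact and open, so it has positive measure exactly when it meets $\supp(\mu)$. Thus $\supp_A(\mu)$ is the set of nontrivial finite subwords of lines in $\supp(\mu)$.
\end{proof}

\section{Bounded back-tracking}\label{sect:bbt}

An action is \emph{very small} if stabilizers of nondegenerate arcs are trivial or maximal cyclic, and no nontrivial element fixes a tripod. We use this hypothesis through the following result; see also \cite[\S3]{CHL2}.

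\begin{prop}[Gaboriau--Jaeger--Levitt--Lustig \cite{GJLL}]\label{prop:bbt}
If $T$ is minimal and very small, then there is $C\ge0$ such that, for every reduced product $uv$, the point $up$ lies within distance $C$ of the segment $[p,uvp]$.
\end{prop}

For the rest of this section $T$ is minimal and very small, and $C$ is as above. Then
\begin{equation}\label{eq:cut}
|uv|_T\ge |u|_T+|v|_T-2C\qquad\text{for every reduced product } uv.
\end{equation}

\begin{lem}\label{lem:sub}
If $v_1,\dots,v_m$ occur without overlap in a cyclically reduced word $w$, then
\[
\|w\|_T\ge\sum_{i=1}^m\big(|v_i|_T-4C\big).
\]
\end{lem}

\begin{proof}
The product $w^k$ is reduced and contains $k$ copies of each of the given occurrences. Cut it at their $2km$ endpoints, apply \eqref{eq:cut} at each cut, and discard the contributions of the other pieces. This gives $|w^k|_T\ge k\sum_i|v_i|_T-4Ckm$. Divide by $k$ and let $k\to\infty$.
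\end{proof}

Write $t^+=\max\{t,0\}$.

\begin{prop}\label{prop:est}
For every $\mu\in Curr(F)$ and every $n\ge1$,
\[
\sum_{|v|_A=n}\big(|v|_T-4C\big)^+\langle v,\mu\rangle\ \le\ 2n\,\langle T,\mu\rangle\ \le\ \sum_{|v|_A=n}|v|_T\,\langle v,\mu\rangle .
\]
\end{prop}

\begin{proof}
The sums are finite, so by Proposition-Definition~\ref{pd:int} it suffices to treat $\mu=\eta_g$. In the notation of Definition~\ref{defn:counting}, put $v_j=x_{j+1}\cdots x_{j+n}$, so that $v_{j+\ell}=v_j$. Since $|v^{-1}|_T=|v|_T$, the claim becomes
\begin{equation}\label{eq:periodic}
\sum_{j=0}^{\ell-1}\big(|v_j|_T-4C\big)^+\le n\|g\|_T\le\sum_{j=0}^{\ell-1}|v_j|_T .
\end{equation}
For $0\le r<n$, the word $v_rv_{r+n}\cdots v_{r+(\ell-1)n}$ is a cyclic permutation of $g^n$. It is therefore cyclically reduced, with translation length $n\|g\|_T$. Apply Lemma~\ref{lem:sub} to those of its factors with $|v_j|_T>4C$, and the triangle inequality to all of its factors:
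\[
\sum_{i=0}^{\ell-1}\big(|v_{r+in}|_T-4C\big)^+\le n\|g\|_T\le\sum_{i=0}^{\ell-1}|v_{r+in}|_T .
\]
As $r$ and $i$ vary, $r+in$ runs once through $0,\dots,n\ell-1$, and so takes each value modulo $\ell$ exactly $n$ times. Averaging over $r$ yields \eqref{eq:periodic}.
\end{proof}

\section{The ``if'' direction}\label{sect:if}

\begin{thm}\label{thm:if}
Let $T$ be minimal and very small, and let $\mu\in Curr(F)$. If $\supp(\mu)\subseteq L^2(T)$, then $\langle T,\mu\rangle=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lang}, each $v\in\supp_A(\mu)$ is contained in cyclically reduced words of arbitrarily small translation length. Lemma~\ref{lem:sub} with $m=1$ gives $|v|_T\le 4C$. The upper bound in Proposition~\ref{prop:est} and \eqref{eq:mass} now give $\langle T,\mu\rangle\le 4C\|\mu\|_A/n$ for every $n\ge1$.
\end{proof}

\section{The ``only if'' direction}\label{sect:onlyif}

The first two statements of this section hold for every isometric action of $F$ on an $\R$-tree $T$.

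\begin{lem}\label{lem:mid}
For all $u,s\in F$,
\[
|u|_T+\|us\|_T\le \max\{|s|_T,\ |us|_T,\ |su|_T,\ |usu|_T\}.
\]
\end{lem}

\begin{proof}
Consider a segment $[x_1,x_2]\subseteq T$ of length $2r$ with midpoint $c$, and any point $z\in T$. Since $T$ is a tree, $c$ lies on $[z,x_1]$ or on $[z,x_2]$. Hence one of the two endpoints is at distance $d(z,c)+r$ from $z$.

Now put $g=us$ and $r=|u|_T/2$, and let $c$ be the midpoint of $[p,up]$. Then $gc$ is the midpoint of $[gp,gup]=[usp,usup]$. Using the observation twice, we find first $x\in\{p,up\}$ and then $y\in\{usp,usup\}$ with
\[
d(gc,x)=d(gc,c)+r,\qquad d(x,y)=d(x,gc)+r.
\]
Thus $d(x,y)=2r+d(c,gc)\ge |u|_T+\|us\|_T$. On the other hand, $d(x,y)$ is one of $|us|_T$, $|usu|_T$, $|s|_T$, $|su|_T$.
\end{proof}

\begin{prop}\label{prop:bounded}
Let $\mu\in Curr(F)$. If $|\cdot|_T$ is bounded on $\supp_A(\mu)$, then $\supp(\mu)\subseteq L^2(T)$.
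\end{prop}

\begin{proof}
Let $v\in\supp_A(\mu)$ and $\epsilon>0$. Let $W$ be the set of words of $\supp_A(\mu)$ that contain $v$, and put $M=\sup_{w\in W}|w|_T<\infty$. Choose $u\in W$ with $|u|_T\ge M-\epsilon$, and then choose $s$ as in Lemma~\ref{lem:rec}.

The four words $s$, $us$, $su$, $usu$ are subwords of $usu\in\supp_A(\mu)$, and each contains $u$. So all four belong to $W$, and Lemma~\ref{lem:mid} gives
\[
\|us\|_T\le M-|u|_T\le\epsilon .
\]
The word $us$ contains $v$. It is cyclically reduced because $usu$ is reduced and $u\ne1$. Since $\epsilon$ was arbitrary, $v\in\mathcal L_A(T)$. Lemma~\ref{lem:lang} completes the proof.
\end{proof}

\begin{thm}\label{thm:onlyif}
Let $T$ be minimal and very small, and let $\mu\in Curr(F)$. If $\langle T,\mu\rangle=0$, then $\supp(\mu)\subseteq L^2(T)$.
\end{thm}

\begin{proof}
The terms of the left-hand sum in Proposition~\ref{prop:est} are nonnegative, so they all vanish, for every $n$. Hence $|v|_T\le4C$ for all $v\in\supp_A(\mu)$, and Proposition~\ref{prop:bounded} applies.
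\end{proof}

Theorems~\ref{thm:if} and~\ref{thm:onlyif} together prove Theorem~\ref{thm:main}.

\begin{rem}
Recurrence is essential in Proposition~\ref{prop:bounded}, because a single line with bounded image in $T$ need not lie in $L^2(T)$. Let $T$ be the Bass--Serre tree of $\langle a\rangle\ast\langle b\rangle$ with edges of length one, and let $p$ be the vertex fixed by $a$. Every subword $v$ of $\ldots aaabbb\ldots$ has $|v|_T\le2$. However, every cyclically reduced word containing $ab$ has translation length at least $2$.
\end{rem}

\begin{rem}
The proof applies to every isometric action on an $\R$-tree that satisfies the conclusion of Proposition~\ref{prop:bbt}, and it also shows that the intersection number is defined for such an action. Indeed, let $\mu=\lim_i\lambda_i\eta_{g_i}$. By \eqref{eq:periodic}, the upper and lower limits of $2n\lambda_i\|g_i\|_T$ lie between the two sums in Proposition~\ref{prop:est}. By \eqref{eq:mass}, these sums differ by at most $8C\|\mu\|_A$. Dividing by $2n$ and letting $n\to\infty$, we see that both limits in
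\[
\lim_{i\to\infty}\lambda_i\|g_i\|_T=\lim_{n\to\infty}\frac1{2n}\sum_{|v|_A=n}|v|_T\,\langle v,\mu\rangle
\]
exist and agree. The right-hand side does not involve the approximating sequence.
\end{rem}

\begin{thebibliography}{GJLL}

\bibitem[Bo]{Bo} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[CMR]{CMR} S.~Cantrell, D.~Mart\'inez-Granado and E.~Reyes, \emph{A geometric correspondence for reparameterizations of geodesic flows}, preprint, 2026, arXiv:2605.02585.

\bibitem[CNP]{CNP} D.~Coronel, A.~Navas and M.~Ponce, \emph{On bounded cocycles of isometries over a minimal dynamics}, arXiv:1101.3523.

\bibitem[CHL]{CHL2} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{$\R$-trees and laminations for free groups II: The dual lamination of an $\R$-tree}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 737--754.

\bibitem[CM]{CM} M.~Culler and J.~Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

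\bibitem[GJLL]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998), 425--452.

\bibitem[GH]{GH} V.~Guirardel and C.~Horbez, \emph{Algebraic laminations for free products and arational trees}, Algebr. Geom. Topol. \textbf{19} (2019), 2283--2400.

\bibitem[Ka]{Ka} I.~Kapovich, \emph{Currents on free groups}, in: Topological and asymptotic aspects of group theory, Contemp. Math. \textbf{394}, Amer. Math. Soc., 2006, 149--176.

\bibitem[KL09]{KL09} I.~Kapovich and M.~Lustig, \emph{Geometric intersection number and analogues of the curve complex for free groups}, Geom. Topol. \textbf{13} (2009), 1805--1833.

\bibitem[KL10]{KL10} I.~Kapovich and M.~Lustig, \emph{Intersection form, laminations and currents on free groups}, Geom. Funct. Anal. \textbf{19} (2010), 1426--1467; arXiv:0711.4337.

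\bibitem[LL]{LL} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu \textbf{2} (2003), 59--72.

\bibitem[MW]{MW} Y.~Minsky and T.~Wang, \emph{Ending currents of hyperbolic group actions}, preprint, 2026, arXiv:2610.18887.

\end{thebibliography}

\end{document}
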